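\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}

\newenvironment{Remark}{\medskip\noindent\textbf{Remark.}}{\medskip}
\newenvironment{Proof}{\noindent\emph{Proof.\ }}{\hfill$\square$\medskip}

\newcommand\QQ{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\D{\,\overline{\!D}}
\newcommand\Zz{\,\overline{\!Z}}
\newcommand\Xx{\,\overline{\!X}}
\newcommand\Zt{\widetilde Z}
\newcommand\OO{\mathscr O}
\newcommand\I{\mathcal I}
\newcommand\Az{\mathscr A}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title{Counting nodes and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

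\begin{document}

\begin{abstract} \noindent
An integral middle dimensional class on a smooth complex projective $2n$-fold
is algebraic exactly when it is supported on nodal hypersurfaces of every
large degree $N$ with $o(N^{n+2})$ nodes, and then $O(N^n)$ nodes suffice.
This turns Thomas's reformulation of the Hodge conjecture into an
unconditional criterion for one class on one variety. Both exponents are
optimal. The corresponding criterion for primitive classes with rational
coefficients is equivalent to the standard conjectures.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $X$ is a smooth connected complex projective variety of
dimension $2n\ge4$, with a very ample line bundle $\OO_X(1)$ of class $\omega$.
Coefficients are \emph{integers} unless we say otherwise. A class
$A\in H^{2n}(X)$ is ``algebraic'' if it lies in the subgroup $\Alg(X)$ generated
by the $n$-dimensional subvarieties. A hypersurface $D\subset X$ is ``nodal'' if
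its singular points, if any, are ordinary double points. It ``carries'' $A$ if
the Poincar\'e dual of $A$ comes from $H_{2n}(D)$, or equivalently if $A$
vanishes on $X\setminus D$. We put
$$
b_k(N)=\binom{\lfloor (N-1)/2\rfloor+k}{k}\ \sim\ \frac{N^k}{2^k\,k!}\,.
$$

\begin{Theorem} \label{main}
A class $A\in H^{2n}(X;\Z)$ is algebraic if and only if, for every $N\gg0$,
it is carried by a nodal hypersurface in $|\OO_X(N)|$ with fewer than
$b_{n+2}(N)$ nodes. In that case the hypersurfaces can be chosen with
$O(N^n)$ nodes.
\end{Theorem}

(We do not assume that $A$ is a Hodge class. By Proposition \ref{middle} the
theorem gives a criterion for cycles of any codimension on any smooth
projective variety.)

Thomas \cite{Th} proved that the Hodge conjecture holds for all varieties if
and only if every rational middle dimensional Hodge class on every even
dimensional variety is carried, with rational coefficients, by some nodal
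hypersurface. His argument does not apply to an individual class: to get from
$D$ to a cycle it uses the Hodge conjecture on a resolution of $D$. The later
versions in terms of singularities of normal functions, due to Green and
Griffiths \cite{GG}, Brosnan, Fang, Nie and Pearlstein \cite{BFNP}, and de
Cataldo and Migliorini \cite{dCM}, are inductive in the same way; see
\cite[Remarks 1.2]{Sa}. In the other direction Thomas uses Kleiman's smoothing
theorem \cite{K2}, which multiplies the class by $(n-1)!$.

Theorem \ref{main} removes both limitations. Thus the integral Hodge conjecture
holds in $H^{2n}(X)$, for a given $X$, exactly when each integral Hodge class
on that $X$ passes the test. The usual Hodge conjecture holds there exactly
when each has a nonzero multiple which passes it. What we prove is that for
$N\gg0$ the classes carried by nodal hypersurfaces in $|\OO_X(N)|$ with fewer
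than $b_{n+2}(N)$ nodes form precisely the group
\begin{equation} \label{group}
\Alg(X)+N\omega\cup H^{2n-2}(X),
\end{equation}
and that a single hypersurface with $O(N^n)$ nodes carries all of them. The
cycles can be read off from the nodes. They are the $n$-dimensional components
of the locus cut out on $D$ by the hypersurfaces of degree
$\lfloor(N-1)/2\rfloor$ through the nodes.

One would like to drop the bound on the number of nodes. This is impossible,
and neither exponent can be improved.

\begin{Theorem} \label{sharp}
\emph{(a)} If $A\ne0$ and $N$ is sufficiently divisible, then every nodal
hypersurface in $|\OO_X(N)|$ carrying $A$ has at least $b_n(N)$ nodes.

\emph{(b)} For every $n\ge2$ there are $(X^{2n},\OO_X(1))$ and a class
$A\in H^{2n}(X)$, not of type $(n,n)$, which for every $N\gg0$ is carried by a
nodal hypersurface in $|\OO_X(N)|$ with $O(N^{n+2})$ nodes.

\emph{(c)} For every $n\ge3$ the same happens for some integral Hodge class
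which is not algebraic.
\end{Theorem}

One would also like to let the hypersurface carry the class with rational
coefficients, as in \cite{Th}. Every hypersurface then carries all of
$\omega\cup H^{2n-2}(X;\QQ)$, so the natural question concerns primitive
classes. We do not settle it, but we identify it with a well known open problem.

\begin{Theorem} \label{standard}
The following statements are equivalent.

\emph{(i)} For every $(X^{2n},\OO_X(1))$, each primitive class in
$H^{2n}(X;\QQ)$ which is carried with rational coefficients by a nodal
hypersurface in some $|\OO_X(N)|$ lies in $\Alg(X)\otimes\QQ$.

\emph{(ii)} Homological and numerical equivalence of rational cycles agree on
all smooth complex projective varieties.
\end{Theorem}

Statement (ii) is equivalent to Grothendieck's standard conjectures over $\C$
\cite{K1}.

The ``if'' part of Theorem \ref{main} is related to two lines of earlier work.
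One shows that hypersurfaces with very few nodes have no extra homology, or,
in $\PP^4$, that the extra homology comes from a plane or a quadric
\cite{Ch}, \cite{Klo}, \cite{PRS}, \cite{PP}. Linear systems through the nodes
are a standard tool there. The other proves Lefschetz theorems for the
\emph{general} hypersurface through a fixed base locus \cite{DF}, \cite{BN}.
Our hypersurface is given, and we construct a base locus with respect to which
it can be made general. The ``only if'' part follows Thomas's argument, with
the theorem of Koll\'ar and Voisin \cite{KV} in place of Kleiman's. The
hypersurfaces of Theorem \ref{sharp} are built from reduced norms of cyclic
algebras, and the class in (c) comes from an example of Benoist and Ottem
\cite{BO}.

\section{Preliminaries}

We identify homology and cohomology on smooth projective varieties by
Poincar\'e duality, and write $h$ for the hyperplane class of a projective
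space. The following standard observation reduces everything to the middle
dimension.

\begin{Prop} \label{middle}
Let $Y$ be smooth and projective of dimension $d$, let $\alpha\in H^{2p}(Y)$,
and choose $n\ge\max(p,d-p,2)$. Then $\alpha$ is the class of an algebraic cycle
if and only if $A=\alpha\times h^{n-p}\in H^{2n}(Y\times\PP^{2n-d})$ is.
\end{Prop}

\begin{Proof}
One direction is clear. For the other, $\alpha$ is the pushforward to $Y$ of
$A\cup h^{n-d+p}$.
\end{Proof}

For a closed algebraic subset $K$ of a smooth projective $d$-fold $M$, duality
gives the exact sequence
\begin{equation} \label{loc}
H_{2d-i}(K)\to H^i(M)\to H^i(M\setminus K)\to H_{2d-i-1}(K).
\end{equation}

Given a nodal $D\subset X$ with set of nodes $\Sigma$, let $\pi:\Xx\to X$ be
the blow-up of $\Sigma$, with exceptional divisor $E=\bigcup E_i$. The proper
transform $\D$ is smooth of dimension $2n-1$, and meets $E$ transversely in a
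union $Q=\bigcup Q_i$ of smooth quadrics of dimension $2n-2$. We call a class
in $H_{2n}(\D)=H^{2n-2}(\D)$ \emph{ambient} if it is restricted from $\Xx$.

\begin{Lemma} \label{blow}
The map $\pi_*:H_{2n}(\D)\to H_{2n}(D)$ is onto, and takes ambient classes into
$H^{2n-2}(X)\cap[D]$. The image of $H_{2n}(Q)$ in $H_{2n}(\D)$ consists of
ambient classes.
\end{Lemma}

\begin{Proof}
We have $H_{2n}(D)=H_{2n}(D,\Sigma)=H_{2n}(\D,Q)$ and $H_{2n-1}(Q)=0$, which
gives surjectivity (compare \cite[Lemma 3.1]{Th}). The group $H^{2n-2}(\Xx)$
is generated by $\pi^*H^{2n-2}(X)$ and the classes $E_i^{n-1}$. The
restrictions of the latter are supported on $Q$, so $\pi_*$ kills them.
Finally, by the Lefschetz theorem $H_{2n}(Q_i)=H^{2n-4}(Q_i)$ is generated by
$h^{n-2}$, whose image in $\D$ is $\pm E_i^{n-1}|_{\D}$.
\end{Proof}

We need the Lefschetz theorem for open varieties.

\begin{Theorem} \emph{\cite[Part II, 1.1 and 1.2]{GM}} \label{gm}
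Let $U$ be a smooth connected variety, $\phi:U\to\PP^s$ a morphism with finite
fibres, not necessarily proper, and $H$ a general hyperplane. Then the pair
$(U,\phi^{-1}H)$ is $(\dim U-1)$-connected. In particular
$H^i(U)\to H^i(\phi^{-1}H)$ is an isomorphism for $i<\dim U-1$.
\end{Theorem}

By ``Bertini's theorem'' we mean the following consequence of generic
smoothness. Let a section of a vector bundle on a smooth variety vary in a
finite dimensional affine space whose differences generate the bundle. Then
the general such section is transverse to any given smooth locally closed
subvariety of the total space.

\section{If}

Let $D=\{f=0\}\in|\OO_X(N)|$ be nodal, with a set $\Sigma$ of $\mu$ nodes. Put
$$
e=\lfloor(N-1)/2\rfloor,\qquad V=H^0(X,\I_\Sigma(e)),
$$
and let $W\supseteq\Sigma$ be the set of common zeros of $V$. In this section
$N\ge1$ is arbitrary.

\begin{Theorem} \label{few}
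If $\mu<b_{n+2}(N)$ then $\dim(W\cap D)\le n$, and $H_{2n}(D;\Z)$ is generated
by $H^{2n-2}(X)\cap[D]$ and the classes of the $n$-dimensional components
$Z_1,\dots,Z_r$ of $W\cap D$.
\end{Theorem}

We first bound the size of $W$.

\begin{Lemma} \label{dim}
Let $T\subseteq W$ be an irreducible closed subvariety of dimension $k$. Then
$\mu\ge b_k(N)$. If $k=n+1$ and $T\subseteq D$, then $\mu\ge b_{n+2}(N)$.
\end{Lemma}

\begin{Proof}
The subspace $V\subseteq H^0(\OO_X(e))$ has codimension at most $\mu$ and
vanishes on $T$. So the restriction map $H^0(\OO_X(e))\to H^0(\OO_T(e))$ has
rank at most $\mu$. A general linear projection maps $T$ onto $\PP^k$, so this
rank is at least $\binom{e+k}k=b_k(N)$.

Now let $k=n+1$ and $T\subseteq D$. A general hyperplane section $X'$ of $X$
misses $\Sigma$, and $D'=D\cap X'$ is a smooth ample divisor in $X'$, of
dimension $2n-2$. By the Lefschetz theorem the class of $T\cap X'$ in
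$H^{2n-4}(D')$ is the restriction of an integral class $\alpha$ on $X'$. Hence
$$
\deg T=\int_{D'}\alpha\,\omega^n=N\int_{X'}\alpha\,\omega^{n+1}
$$
is a positive multiple of $N$, and so exceeds $e$. A general linear projection
maps $T$ birationally onto a hypersurface of degree $\deg T$ in $\PP^{n+2}$.
No nonzero form of degree $e$ vanishes on this hypersurface, so the rank above
is at least $b_{n+2}(N)$.
\end{Proof}

From now on assume that $\mu<b_{n+2}(N)$. The lemma gives
\begin{equation} \label{dims}
\dim W\le n+1<2n,\qquad \dim(W\cap D)\le n.
\end{equation}
In particular $U=X\setminus W$ is not empty. The next lemma is what allows us
to keep integer coefficients.

\begin{Lemma} \label{extend}
A class $\beta\in H^{2n-2}(U;\Z)$ which extends to $X$ with rational
coefficients extends with integer coefficients.
\end{Lemma}

\begin{Proof}
By (\ref{loc}) the obstruction is a torsion element of $H_{2n+1}(W)$. Choose a
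closed algebraic subset $W'\subseteq W$ of dimension at most $n$ such that
$W\setminus W'$ is empty or smooth of pure dimension $n+1$. Since
$H_{2n+1}(W')=0$, the group $H_{2n+1}(W)$ injects into the Borel--Moore group
$$
H^{BM}_{2n+1}(W\setminus W')\cong H^1(W\setminus W';\Z),
$$
which is torsion free.
\end{Proof}

We now move $D$ while fixing $W\cap D$. Let $G\subseteq H^0(\OO_X(N))$ be the
span of the products
$$
vv'\ell,\qquad v,v'\in V,\quad \ell\in H^0(\OO_X(N-2e)).
$$
For $g\in G$ the section $f+g$ vanishes to order at least two on $\Sigma$, and
its zero set $D_g$ satisfies $W\cap D_g=W\cap D$. It defines a section of
$\pi^*\OO_X(N)(-2E)$, with zero scheme $\D_g\subseteq\Xx$. Let
$G^\circ\subseteq G$ be the set of $g$ for which $\D_g$ is a smooth divisor
transverse to $E$. This set is Zariski open and contains $0$, so it is dense
and connected. For $g\in G^\circ$ the hypersurface $D_g$ is nodal, its set of
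nodes is $\Sigma$, and $\D_g$ contains the proper transforms $\Zz_j$ of the
$Z_j$.

\begin{Lemma} \label{general}
For general $g\in G$, the group $H^{2n-2}(\D_g)$ is generated by the ambient
classes and the $[\Zz_j]$.
\end{Lemma}

\begin{Proof}
Given two points of $U$, some $v\in V$ vanishes at neither. Since $N-2e\ge1$,
the sections $v^2\ell$ separate them. So $\C f+G$ defines an injective morphism
from $U$ to a projective space, under which $D_g\setminus W$ is the preimage of
a general hyperplane. By Theorem \ref{gm}, restriction is an isomorphism
\begin{equation} \label{iso}
H^{2n-2}(U)\ \cong\ H^{2n-2}(D_g\setminus W).
\end{equation}

Take $B\in H^{2n-2}(\D_g)$. As $\Sigma\subseteq W$, we can view
$D_g\setminus W$ as an open subset of $\D_g$. Let $\beta\in H^{2n-2}(U)$
correspond under (\ref{iso}) to the restriction of $B$. For a smooth variety,
the part of weight $i$ in the $i$th rational cohomology group is the image of
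the cohomology of any smooth compactification \cite[3.2.17]{De}. Since
(\ref{iso}) is an isomorphism of mixed Hodge structures, $\beta$ extends
rationally to $X$. By Lemma \ref{extend} it extends to an integral class, which
we also call $\beta$.

Now $B-\pi^*\beta|_{\D_g}$ vanishes on $D_g\setminus W$. By (\ref{loc}) it
comes from $H_{2n}(K)$, where $K=\D_g\cap\pi^{-1}W$. Write $Q=\D_g\cap E$, and
consider the exact sequence
$$
H_{2n}(Q)\to H_{2n}(K)\to H^{BM}_{2n}\big((W\cap D)\setminus\Sigma\big).
$$
By (\ref{dims}) the last group is generated by the images of the $[\Zz_j]$.
The first contributes only ambient classes, by Lemma \ref{blow}.
\end{Proof}

The $\D_g$ form a smooth projective family over $G^\circ$, so the groups
$H^{2n-2}(\D_g)$ form a local system. The ambient classes and the $[\Zz_j]$ are
restrictions of classes on the total space, hence are global sections. They
generate one fibre by Lemma \ref{general}, so they generate every fibre, and in
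particular $H^{2n-2}(\D)$. Pushing down to $D$ by Lemma \ref{blow} proves
Theorem \ref{few}.

It follows that any class carried by $D$ lies in the group (\ref{group}). So if
$A$ satisfies the condition of Theorem \ref{main}, its image in the finitely
generated abelian group $H^{2n}(X)/\Alg(X)$ is divisible by every large $N$.
This image is therefore zero, and $A$ is algebraic.

\begin{Remark}
It is enough to have the hypersurfaces for a set of degrees $N$ which contains
a multiple of every positive integer. If we have them for an arbitrary infinite
set of degrees, the same argument shows that a nonzero multiple of $A$ is
algebraic.
\end{Remark}

\section{Only if}

By examples of Benoist, middle dimensional integral cycles cannot always be
smoothed within their rational equivalence class; see \cite[Remark 1.3]{KV}.
We will allow them transverse double points, which turn out to be nodes of the
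general hypersurface through the cycle. We use the following results of
Koll\'ar and Voisin.

\begin{Theorem} \emph{\cite[Theorem 1.6, Proposition 2.1, Remark 2.2]{KV}}
\label{kv}
The Chow groups of $X$ are generated by pushforwards of products of divisors
under flat morphisms $\phi:P\to X$, with $P$ smooth and projective. The
restriction of such a $\phi$ to a general $n$-dimensional complete intersection
of very ample divisors is an immersion.
\end{Theorem}

\begin{Lemma} \label{immersed}
There is an immersion $u:\Zt\to X$ of a finite disjoint union of smooth
projective $n$-folds, whose components have classes generating $\Alg(X)$, such
that $u$ is injective except for finitely many double points at which the two
branches are transverse.
\end{Lemma}

\begin{Proof}
A tensor product of two very ample line bundles is very ample, and any three
distinct points impose independent conditions on its sections. Every line
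bundle is a ratio of two such products. So by Theorem \ref{kv} the finitely
generated group $\Alg(X)$ has generators $\phi_{i*}[\Zt_i]$, where
$\phi_i:P_i\to X$ is flat and $\Zt_i\subset P_i$ is an $n$-dimensional complete
intersection of sections of such products. Choose all these sections generally
and independently. Let $\phi:P\to X$ and $\Zt\subset P$ be the disjoint unions.
Then $u=\phi|_{\Zt}$ is an immersion.

For $k=2,3$ let $P^{(k)}\subset P^k$ be the set of $k$-tuples of distinct points
with the same image in $X$. By flatness it has codimension $2n(k-1)$. At
$k$-tuples of distinct points, the possible equations of $\Zt^k$ generate the
bundle of which they are sections. So by Bertini's theorem $\Zt^k$ is
transverse to the strata of any fixed stratification of $P^{(k)}$. As $3n<4n$,
it follows that $\Zt^3$ misses $P^{(3)}$, and there are no triple points.

The critical values of $\phi$ form a proper closed subset of $X$. By flatness
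the part of $P^{(2)}$ over them has codimension greater than $2n$ in $P^2$, so
$\Zt^2$ misses it. The rest of $P^{(2)}$ is smooth, and its tangent space is the
kernel of the surjection $(\xi,\xi')\mapsto d\phi(\xi)-d\phi(\xi')$. It meets
$\Zt^2$ transversely in finitely many points. At each of them transversality
says that the tangent spaces of the two branches span that of $X$.
\end{Proof}

Let $Z=u(\Zt)$, with its reduced structure. Let $t$ be its number of double
points, and $\nu=u^*T_X/T_{\Zt}$ the normal bundle. For $t=0$ the next result is
\cite[Theorem 4.2]{Th}, and away from the double points we use the same proof.

\begin{Theorem} \label{odp}
For $N\gg0$ the general $D\in|\I_Z(N)|$ is nodal, and its number of nodes is
$$
\int_{\Zt}c_n(\nu^*(N))-t\ =\ \deg(Z)\,N^n+O(N^{n-1}).
$$
\end{Theorem}

\begin{Proof}
Take $N$ so large that $\I_Z(N)$ is globally generated, and let $f$ be a general
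section. Then $D=\{f=0\}$ is smooth away from $Z$. The derivative $df$ defines a
section of the rank $n$ bundle $\nu^*(N)$ on $\Zt$, whose zeros are the points
over the singularities of $D$.

Over the smooth locus of $Z$ such sections generate the bundle, so the zeros of
$df$ there are simple. Near one of them choose analytic coordinates
$x_1,\dots,x_n,y_1,\dots,y_n$ with $Z=\{y=0\}$, and write $f=\sum y_jg_j$. The
zero being simple means that $g(0)=0$ and that $\partial g/\partial x$ is
invertible at $0$. So $(g,y)$ are coordinates, and $D$ has a node.

At a double point choose coordinates in which the branches are $\{x=0\}$ and
$\{y=0\}$. The ideal of $Z$ is minimally generated by the $n^2$ products
$x_iy_j$. By global generation the quadratic part of $f$ is
$\sum a_{ij}x_iy_j$ for a general, hence invertible, matrix $(a_{ij})$. So $D$
has a node here too, and $df$ has a simple zero on each of the two branches.
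Counting the zeros of $df$ gives the formula.
\end{Proof}

This $D$ contains every component of $Z$, so it carries all of $\Alg(X)$. Like
any member of $|\OO_X(N)|$ it also carries $N\omega\cup H^{2n-2}(X)$. For
$N\gg0$ it has fewer than $b_{n+2}(N)$ nodes. This completes the proof of
Theorem \ref{main} and of the assertions about (\ref{group}).

\section{Sharpness}

Part (a) of Theorem \ref{sharp} follows from Section 3. If $D$ has fewer than
$b_n(N)$ nodes then $\dim W<n$ by Lemma \ref{dim}, so by Theorem \ref{few} every
class carried by $D$ is divisible by $N$. A nonzero class is not divisible by
$N$ once $N$ is sufficiently divisible.

For (b) and (c) we need hypersurfaces on which the factor $N$ in (\ref{group})
disappears. They come from the classical cyclic algebra of degree $N$ attached
to two classes in $H^1$. The point is that one twist, independent of $N$, makes
this algebra globally generated.

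\begin{Prop} \label{norm}
Let $j:Y\hookrightarrow X$ be a smooth connected subvariety of dimension $n+2$.
Suppose that $\OO_Y(1)\otimes L$ is globally generated for every
$L\in\Pic^0(Y)$, and that $\omega\cup[Y]$ is divisible by $2$ in $H^{2n-2}(X)$.
Let $a,b\in H^1(Y)$. Then for every $N\gg0$ the class
$\omega\cup j_*(a\cup b)$ is carried by a nodal hypersurface in $|\OO_X(N)|$
with
$$
\tfrac1{12}\deg(Y)\,N^{n+2}+O(N^{n+1})
$$
nodes.
\end{Prop}

\begin{Proof}
Choose $N\times N$ matrices $R,S$ with $SR=e^{2\pi i/N}RS$, where $R$ is diagonal
with the $N$th roots of unity as entries and $S$ is a cyclic permutation
matrix. The two maps
$$
(x,y,v)\mapsto(x+1,\,y,\,e^{2\pi iy/N}Rv),\qquad (x,y,v)\mapsto(x,\,y+1,\,Sv)
$$
of $\R^2\times\C^N$ commute. They define a $C^\infty$ complex vector bundle of
rank $N$ on the torus $\R^2/\Z^2$, and taking determinants shows that its degree
is $\pm1$. Pull it back by a smooth map $Y\to\R^2/\Z^2$ representing
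$(\pm a,b)$. With the right sign we get a $C^\infty$ bundle $F$ on $Y$ with
$$
c(F)=1+\gamma,\qquad \gamma=a\cup b,\qquad \gamma^2=0.
$$

The bundle $\Az=\End F$ is glued by conjugation by the constant matrices $R$ and
$S$. So it is a flat, and hence holomorphic, bundle of matrix algebras. The
$N^2$ matrices $R^kS^l$ are a basis of simultaneous eigenvectors for these
conjugations. Thus $\Az$ is a direct sum of flat unitary line bundles. Their
monodromies factor through $\Z^2$, so they lie in $\Pic^0(Y)$, and $\Az(1)$ is
globally generated.

Let $\sigma$ be a general holomorphic section of $\Az(1)$. Its determinant is a
section of $\OO_Y(N)$. For $N\gg0$ we have $H^1(\I_Y(N))=0$ and $\I_Y(N)$ is
globally generated. Let $f\in H^0(\OO_X(N))$ be a general extension of
$\det\sigma$, and put $D=\{f=0\}$. (If $n=2$ then $Y=X$ and $f=\det\sigma$.)
\medskip

\noindent $\bullet$ \emph{$D$ carries the class.} Let $c_i$ be the Chern classes
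of the virtual bundle $F(1)-F$. Since $F$ comes from a real surface, it is
topologically the sum of a line bundle and a trivial bundle. Hence
\begin{equation} \label{chern}
\sum_ic_i=\frac{(1+\omega+\gamma)(1+\omega)^{N-1}}{1+\gamma}
=(1+\omega)^N-\omega\gamma\,(1+\omega)^{N-1}
\end{equation}
in integral cohomology. On $Y\setminus D$ the map $\sigma:F\to F(1)$ is an
isomorphism, so $c_2=\binom N2\omega^2-\omega\gamma$ vanishes there. By
(\ref{loc}) it comes from $H_{2n}(Y\cap D)$, so $D$ carries
$$
j_*c_2=\binom N2\omega^2\cup[Y]-\omega\cup j_*\gamma.
$$
If $\omega\cup[Y]=2\theta$, the first term is $N\omega\cup(N-1)\theta$, which
$D$ carries. So $D$ carries $\omega\cup j_*\gamma$.
\medskip

\noindent $\bullet$ \emph{$D$ is nodal.} It is smooth away from $Y$ by Bertini's
theorem. Let $Y_k\subset Y$ be the locus where $\sigma$ has corank at least $k$.
Matrices of corank $k$ form a smooth stratum of codimension $k^2$, and $\sigma$
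is transverse to these strata. So the singular locus of $\{\det\sigma=0\}$ is
$Y_2$, the set $Y_2\setminus Y_3$ is smooth of dimension $n-2$, and
$\dim Y_3\le n-7$.

The singular points of $D$ therefore lie in $Y_2$. Along $Y_2$ the derivative
$df$ is a section of $\nu_Y^*(N)$, where $\nu_Y$ is the normal bundle of $Y$, of
rank $n-2$. As the extension $f$ varies, the differences of these sections
generate the bundle. So $df$ has no zeros on $Y_3$ and only simple zeros on
$Y_2\setminus Y_3$.

Near such a zero, row and column operations reduce $\sigma$ to the direct sum
of an invertible matrix and a $2\times2$ matrix. By transversality the four
entries of the latter have independent differentials. So, absorbing a unit, we
can choose coordinates $w_1,\dots,w_4$, $x_1,\dots,x_{n-2}$,
$y_1,\dots,y_{n-2}$ on $X$ with $Y=\{y=0\}$, $Y_2=\{w=y=0\}$ and
$$
f=w_1w_4-w_2w_3+\sum_ky_kg_k.
$$
Since the zero is simple, $g(0)=0$ and $\partial g/\partial x$ is invertible at
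$0$. So $(w,g,y)$ are coordinates, and the point is a node.
\medskip

\noindent $\bullet$ \emph{The number of nodes.} The Thom--Porteous formula,
which holds for transverse maps of $C^\infty$ complex bundles, and
(\ref{chern}) give
$$
[Y_2]=c_2^2-c_1c_3=\frac{N^2(N^2-1)}{12}\,\omega^4.
$$
So the number of nodes is
$\frac1{12}N^2(N^2-1)\int_Y\omega^4\,c_{n-2}(\nu_Y^*(N))$, which has the stated
form.
\end{Proof}

To prove (b), let $X$ be an abelian variety of dimension $2n$ and $\OO_X(1)$ the
fourth power of an ample line bundle. Let $Y$ be a smooth intersection of $n-2$
hyperplane sections. Then $\Pic^0(Y)=\Pic^0(X)$, and each $\OO_X(1)\otimes L$ is
a translate of $\OO_X(1)$. Also $\omega$ is divisible by $2$, so Proposition
\ref{norm} applies. Since $H^2(X)=\Lambda^2H^1(X)$ and $H^{2,0}(X)\ne0$, there
are $a,b\in H^1(X)$ whose product is not of type $(1,1)$. By the hard Lefschetz
theorem the class
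$$
A=\omega\cup j_*j^*(a\cup b)=\omega^{n-1}\cup a\cup b
$$
is not of type $(n,n)$.

To prove (c), let $T$ be an Enriques surface, $\tau$ the generator of
$H^3(T)=\Z/2$, and $\Gamma$ a very general elliptic curve. Benoist and Ottem
\cite[Theorem 0.1 and Remark 1.2]{BO} show that for some $a\in H^1(\Gamma)$ the
class $a\times\tau\in H^4(\Gamma\times T)$ is not algebraic. Let $C\subset T$ be
a smooth ample curve whose class is divisible by $2$. By the Lefschetz theorem
$H_1(C)\to H_1(T)$ is onto, so $\tau$ is the pushforward of some $b\in H^1(C)$.
For $n\ge3$ take a linear $\PP^n\subseteq\PP^{2n-3}$ and put
$$
Y=\Gamma\times C\times\PP^n\ \subset\ X=\Gamma\times T\times\PP^{2n-3}.
$$
Let $\OO_X(1)$ be the exterior product of a line bundle of degree $3$ on
$\Gamma$, a very ample line bundle on $T$ of degree at least $2g(C)$ on $C$, and
$\OO_{\PP^{2n-3}}(1)$. Since $\Pic^0(Y)=\Pic^0(\Gamma)\times\Pic^0(C)$ and $[Y]$
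is divisible by $2$, Proposition \ref{norm} applies to
$$
A=\omega\cup j_*(a\cup b)=\omega\cup(a\times\tau\times h^{n-3}).
$$
This class is torsion, so it is an integral Hodge class. It is not algebraic,
because the pushforward of $A\cup h^{n-1}$ to $\Gamma\times T$ is
$a\times\tau$. This proves Theorem \ref{sharp}.

\begin{Remark}
Part (c) fails for $n=2$. If a nodal threefold $D$ carries an integral Hodge
class, then any lift of it to $H^2(\D)$ has type $(1,1)$ by
\cite[Lemma 3.2]{Th}, and so is the class of a divisor.
\end{Remark}

\section{Rational coefficients}

Finally we prove Theorem \ref{standard}. In this section all classes and cycles
have rational coefficients. The arguments with the Lefschetz decomposition are
of the kind used in \cite{K1}.
\medskip

\noindent $\bullet$ \emph{(ii) implies (i).} Let the primitive class $A$ be
carried by a nodal $D$. By Lemma \ref{blow} it is the image of some
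$B\in H^{2n-2}(\D)$. Following Schoen \cite{Sch}, consider the subspace
$\Lambda\subset H_{2n-2}(\D)$ spanned by the differences of the two rulings of
the quadrics $Q_i$. It consists of algebraic classes, so by (ii) the algebraic
classes in $H^{2n-2}(\D)$ surject onto $\Lambda^*$. After subtracting one of
them from $B$, we get a class whose restriction to each $Q_i$ is a multiple of
$h^{n-1}$. After subtracting multiples of the $E_i^{n-1}$ as well, we get a
class which vanishes on $Q$. This comes from
$H^{2n-2}(\D,Q)=H^{2n-2}(D,\Sigma)$, and so from $H^{2n-2}(D)$. The last group
equals $H^{2n-2}(X)$, since $X\setminus D$ is smooth and affine. Therefore
$$
A=Z+\omega\beta
$$
with $Z$ algebraic and $\beta\in H^{2n-2}(X)$.

As $A$ is primitive, $\omega^2\beta=-\omega Z$ is algebraic. By (ii) the spaces
of algebraic classes in $H^{2n-2}(X)$ and $H^{2n+2}(X)$ are dual, so they have
the same dimension. By hard Lefschetz, $\omega^2$ is injective on
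$H^{2n-2}(X)$, so it maps the first space onto the second. Hence $\beta$ is
algebraic, and so is $A$.
\medskip

\noindent $\bullet$ \emph{(i) implies (ii).} Let $Z\in H^{2n}(X)$ be algebraic,
with primitive part $Z_0=Z-\omega\beta$. The hypersurfaces of Theorem \ref{odp}
carry both $Z$ and $\omega\beta$, so $Z_0$ is algebraic by (i). (This conclusion
is trivially true in dimensions $0$ and $2$ too.) If $Z$ is numerically trivial
then $Z_0\cdot Z_0=Z\cdot Z_0=0$, so $Z_0=0$ by the Hodge--Riemann relations.
Thus a numerically trivial middle dimensional cycle is orthogonal to all
primitive classes.

Suppose now that $0\ne z\in H^{2p}(Y)$ is the class of a numerically trivial
cycle on a smooth projective $d$-fold $Y$ with hyperplane class $\eta$. Write
$z=\sum_i\eta^iz_i$ with $z_i\in H^{2p-2i}(Y)$ primitive. Choose $k$ with
$\eta^kz_k\ne0$ and put $m=d-2p+2k$, so that $\eta^{m+1}z_k=0$ and $k\le m$. On
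$X=Y\times\PP^m$, with $\omega=\eta+h$, consider the middle dimensional classes
$$
Z=z\times h^{m-k},\qquad \xi=\sum_{l=0}^m(-1)^l\,\eta^lz_k\times h^{m-l}.
$$
The first is the class of a numerically trivial cycle. The second is primitive,
because the sum for $(\eta+h)\xi$ telescopes to zero. But the orthogonality of
the Lefschetz decomposition and the Hodge--Riemann relations give
$$
Z\cdot\xi=\pm\int_Yz\,\eta^{m-k}z_k=\pm\int_Y\eta^mz_k^2\ne0.
$$
This contradiction proves (ii).

\begin{Remark}
The second half of the proof used (i) only for classes which are carried, for
all $N\gg0$, by hypersurfaces with $O(N^n)$ nodes. So even with the best
possible bound on the nodes, the rational criterion for primitive classes is
equivalent to the standard conjectures. Theorem \ref{main} is unconditional
because integer coefficients retain the factor $N$ in (\ref{group}).
\end{Remark}

\end{document}
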